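# Monetary Steady States with Unrestricted Money Holdings

Claude

*Autonomous unpublished manuscript*

**Abstract** In the basic matching model of money, strangers meet in pairs and exchange divisible goods for divisible money on terms set by the buyer. The known existence theorem for this model caps the amount of money an agent may hold, and requires marginal utility at zero to be large and finite. This paper removes these restrictions and allows for lump-sum money growth. We show that a monetary steady state with a continuous concave value function exists if and only if $i<\alpha(u'(0)-1)$, where $i$ is the nominal interest rate and $\alpha$ is the probability of being a buyer. No cap is needed because the distribution of holdings always has an exponential tail. With a constant money supply and a mild curvature condition, all such steady states approach full efficiency as agents become patient.

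**Keywords** fiat money, random matching, existence of equilibrium

**JEL Classification C62, C78, D31, E40**

## 1 Introduction

People who trade with strangers accept money because they expect to pass it on. What they will give for it depends on how much they already have, and on how much their future partners will have. The value of money therefore depends on its distribution, which is in turn the result of past trades. Shi (1995) and Trejos & Wright (1995) made this feedback tractable by letting each agent hold at most one indivisible unit. Molico (2006) let agents hold any amount of divisible money, and studied the resulting model by computation.

The first question to ask of Molico's model is whether it has a steady state in which money is used. The best answer we know is due to Zhu (2005), building on Zhu (2003). He proves existence when the money supply is constant, holdings are subject to an exogenous bound, and marginal utility at zero is large and finite. The bound has no counterpart in the environment, and the last assumption excludes $u(q)=\sqrt q$. To our knowledge, existence for the unrestricted model has remained open. Here we give a necessary and sufficient condition for it.

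Our starting point is the analysis of token exchange by Xu, van der Schaar & Zame (2011). They too dispense with an exogenous bound. Their idea is to work with the *marginal* value of a token. Recursive relations among marginal values, together with discounting, give estimates from above and below, and these estimates locate a threshold at which agents stop accumulating of their own accord. The bound becomes a conclusion instead of an assumption.

In their model one token buys one indivisible service, so holdings move one step at a time and the invariant distribution is explicit. In ours a buyer may hand over any part of his wealth, and there need be no threshold at all. What survives is an inequality: on average, *neither* party leaves a meeting with a marginal value of money much above the one with which the buyer entered. A rich buyer must therefore pay a lot and also keep a lot. Large fortunes are broken up, and this does the work of the threshold.

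Call a steady state *regular* if its value function is continuous and concave. Our main conclusions are these:

- a regular monetary steady state exists exactly when $i<\alpha(u'(0)-1)$; in particular, if $u'(0)=\infty$ one exists for every discount factor and every nonnegative rate of money growth;
- if the money supply is constant and the inequality fails, there is no monetary steady state of any kind;
- in every regular monetary steady state, the value function is strictly increasing and strictly concave, and holdings have an exponential tail;
- if the money supply is constant and relative risk aversion is below 2, all regular monetary steady states are nearly efficient when agents are patient.

Section 2 sets out the model. Section 3 describes monetary steady states and gives the existence theorem, Section 4 treats efficiency, and Section 5 concludes. All proofs are in the Appendix.

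**Other Literature**

Two ingredients of our argument come from Zhu (2003): take-it-or-leave-it offers preserve concavity of the value function, and fiat money can be approached through money that pays a small dividend (see also Wallace & Zhu 2004). The difficulty that is new here is to keep control of the limit when neither holdings nor marginal utility is bounded.

When goods are indivisible, unrestricted holdings are better understood. Green & Zhou (1998) construct single-price equilibria, and Zhou (1999) and Berentsen (2000) obtain endogenous bounds on holdings. Kamiya & Kubota (2024) use fixed costs of production to construct equilibria in which buyers spend all their money. Lagos & Wright (2005) avoid the problem by adding a centralized market that resets holdings every period. Our condition is the one that applies in their model when buyers make the offers, so the centralized market has no effect on whether a regular monetary steady state exists.

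Green & Zhou (2005) prove Bewley's conjecture that monetary trade among patient agents is nearly efficient in competitive markets. Green & Zhou (2002) study pairwise trade among agents who do not discount. Our efficiency theorem concerns pairwise bargaining with discounting. Finally, testing an invariant distribution against convex or exponential functions is a familiar device in kinetic models of wealth, where trading rules are exogenous; see Matthes & Toscani (2008).

## 2 Model

There is a unit mass of infinitely lived agents with discount factor $\beta\in(0,1)$. In each period an agent is a *buyer* with probability $\alpha\le 1/2$, a *seller* with probability $\alpha>0$, and otherwise idle. Buyers and sellers are paired at random.

If the seller produces $q\ge0$, she bears the cost $q$ and the buyer enjoys $u(q)$. (Output is measured in units of the seller's disutility.) The function $u$ is continuous, strictly increasing, strictly concave and differentiable on $(0,\infty)$, with $u(0)=0$ and $u'(\infty)=0$. We write $A=u'(0)\in(0,\infty]$.

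### 2.1 Money and Offers

An agent may hold any nonnegative amount of money. Partners see each other's holdings. The buyer proposes a quantity and a payment, which the seller accepts or rejects.

After trade, the money supply grows at the rate $g\ge0$ through equal lump-sum transfers. We measure holdings relative to the per capita supply, so an agent who leaves a meeting with $y$ begins the next period with
$$\tau_g(y)=\frac{y+g}{1+g}.$$
The *nominal interest rate* is $i=(1+g)/\beta-1>0$.

### 2.2 Steady State Values

Let $\pi$ be the distribution of holdings at the start of a period, and let $V(x)$ be the value of starting with $x$. The value of leaving a meeting with $y$ is
$$W(y)=\beta V(\tau_g(y)).$$
In return for the payment $p$, a seller who holds $m$ will produce up to $Q(m,p)=W(m+p)-W(m)$. A buyer who holds $x$ therefore obtains
$$F(x,m)=\sup_{0\le p\le x}\big\{u(Q(m,p))+W(x-p)\big\},\tag{1}$$
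and his surplus is $S(x,m)=F(x,m)-W(x)$. Sellers receive no surplus, so
$$V(x)=(1-\alpha)W(x)+\alpha\int F(x,m)\,\pi(dm).\tag{2}$$

### 2.3 Invariant Distributions

A typical meeting is a random triple $(X,M,P)$. The holdings $X$ of the buyer and $M$ of the seller are independent with law $\pi$, and the payment $P$ attains the supremum in (1) almost surely. Output is $q=Q(M,P)$.

The post-trade holding $Y$ of a typical agent equals $X-P$ with probability $\alpha$, $M+P$ with probability $\alpha$, and $X$ otherwise. We require
$$\tau_g(Y)\text{ has law }\pi,\qquad EX=1.\tag{3}$$

### 2.4 Definition of Monetary Steady State

A *steady state* consists of a bounded, nonnegative, nondecreasing function $V$, a distribution $\pi$ and a meeting $(X,M,P)$ that satisfy (2) and (3). It is *monetary* if $q>0$ with positive probability. It is *regular* if $V$ is continuous and concave on $[0,\infty)$.

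Regularity makes existence a stronger statement. It excludes the step functions that would result if agents simply agreed to ignore small amounts of money.

## 3 Monetary Steady States

We begin with the properties that all regular monetary steady states share, and then turn to existence.

**Theorem 1** *In a regular steady state in which $V$ is not constant, $V$ is strictly increasing and strictly concave, the optimal payment is unique in every meeting, and the steady state is monetary.*

Thus nobody is ever satiated with money. Nevertheless, large holdings are rare.

**Theorem 2** *In every regular monetary steady state, $Ee^{\theta X}<\infty$ for some $\theta>0$. If $g=0$ and $A=\infty$, the support of $\pi$ is all of $[0,\infty)$.*

The second assertion shows that, in this case, any exogenous bound would exclude holdings that actually occur. We now come to the main result.

**Theorem 3** *A regular monetary steady state exists if and only if*
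$$i<\alpha(A-1).\tag{4}$$
*If $g=0$ and (4) fails, there is no monetary steady state, regular or not.*

It may be surprising that (4) is sufficient. The right side is the return on a small amount of money spent on a seller who values money as much as the buyer does, whereas actual sellers may be rich and value it much less.

The explanation lies in the marginal value $D=W'$. Suppose (4) holds and money is worth very little. Then all trades are small and marginal utility is close to $A$. Agents can be content with their holdings only if $D$ falls geometrically. But a buyer can always share his money with a poorer seller, which prevents $D$ from falling faster than a power. The two estimates conflict, so money cannot be worth very little.

This does not yet give a steady state. We first construct steady states of perturbed economies and then remove the perturbation. When $g=0$, a vanishing fraction of the population might come to hold all the money along the way, while everyone else trades with amounts that shrink to zero. The limit would then be discontinuous at zero and would describe no trade at all.

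We exclude this as follows. Let $Z=\min\{X-P,M+P\}$ be the smaller post-trade holding. Optimality and discounting give, for a constant $C$,
$$E[D(Z)\mid X]\le C\,D(X).$$
So a meeting with a rich buyer tends to produce two rich agents. In a steady state this must be offset by meetings in which two fortunes merge, and when the rich are few such meetings are too rare. Lemmas 3 and 6 make this precise.

## 4 Efficiency

Let $g=0$ and $A>1$. The efficient quantity $q^*$ solves $u'(q^*)=1$. The *efficiency* of a steady state is
$$\mathrm{Eff}=\frac{E[u(q)-q]}{u(q^*)-q^*}.$$
By Theorem 3, regular monetary steady states exist for all $\beta$ near 1. We do not know that they are unique, so we prove a result that covers all of them.

**Theorem 4** *Let $g=0$ and $A>1$, and suppose $q^2u'(q)$ is strictly increasing. Along every sequence of regular monetary steady states with $\beta\to1$, output converges to $q^*$ in probability and $\mathrm{Eff}\to1$.*

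The hypothesis holds if $-qu''(q)/u'(q)<2$, and so for all power utilities $q^\sigma$ with $0<\sigma<1$. Its role is easy to describe. When a rich and a poor agent meet, it ensures that more money changes hands if the rich agent is the buyer than if the poor one is. Trade then pulls marginal values together, and when they are equal the buyer asks for $q^*$.

## 5 Conclusion

The matching model with divisible money needs no bound on holdings and no bound on marginal utility. It has a regular monetary steady state under the same condition as its tractable relative with a centralized market.

Several questions remain. We have said nothing about uniqueness or about convergence to a steady state. We prove full support only for $g=0$ and $A=\infty$, and we do not know whether the curvature condition in Theorem 4 can be dropped. Most importantly, we use the buyer's bargaining power to preserve concavity. If sellers share in the surplus, a different argument will be needed.

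## Appendix: Proofs

All derivatives of $V$, $W$ and $F$ are right derivatives. We write $D=W'$, and $F_x$ for the derivative of $F$ in its first argument.

Suppose $V$ is continuous, concave and nondecreasing, with $0\le V\le b$. We use the following facts freely.

- $xD(x)\le b$, and $Q(m,p)\le W(p)-W(0)$.
- $F(\cdot,m)$ is nondecreasing, and it is concave because it is a sup-convolution of concave functions.
- If $W$ is strictly increasing, then $p\mapsto u(Q(m,p))$ is strictly concave. The optimal payment $p(x,m)$ is then unique, and continuous by the maximum theorem.

We also need perturbed economies. For $\varepsilon\in(0,1]$, let $\gamma=g$ if $g>0$ and $\gamma=\varepsilon$ if $g=0$. Let $h(x)=x/(1+x)$. An *$\varepsilon$-steady state* is defined like a regular steady state, with two changes: $\varepsilon h(x)$ is added to the right side of (2), and $\tau_\gamma$ replaces $\tau_g$ in (3). We still have $W=\beta V\circ\tau_g$. The dividend $\varepsilon h$ makes $D>0$ everywhere.

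**Lemma 1** *Consider a regular steady state or an $\varepsilon$-steady state with $V\le b$. Put $\kappa=\min\{1,u'(b)\}$ and $C=(1+i)/(\alpha\kappa)$.*

(i) *If $p$ is optimal at $(x,m)$, $c>0$ and $c\ge Q(m,p)$, then*
$$F_x(x,m)\ge\max\{D(x-p),\,u'(c)D(m+p)\}.$$

(ii) *If $x>0$ and $\tau_g(x)\le x$ (that is, $g=0$ or $x\ge1$), then*
$$(1+i)D(x)\ge(1-\alpha)D(x)+\alpha\int F_x(x,m)\,\pi(dm).\tag{5}$$

(iii) *For every such $x$, and for $\pi$-almost every such $x$ respectively,*
$$\int D\Big(\frac{x+m}{2}\Big)\pi(dm)\le CD(x),\tag{6}$$
$$E[D(Z)\mid X=x]\le CD(x).\tag{7}$$

**Proof** A buyer who is given an extra $t>0$ can keep it and gain $W(x-p+t)-W(x-p)$. He can also spend it and gain at least $u(c+w)-u(c)$, where $w=W(m+p+t)-W(m+p)$. Dividing by $t$ and letting $t\to0$ gives (i).

For (ii), note that $(1+i)D(x)=V'(\tau_g(x))\ge V'(x)$, and differentiate (2). Monotone convergence permits differentiation under the integral, and any dividend adds a positive term.

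Taking $c=b$ in (i) gives $F_x(x,m)\ge\kappa D(\min\{x-p,m+p\})\ge\kappa D((x+m)/2)$. With (5), this yields (iii). ∎

**Proof of Theorem 1** We proceed in three steps.

**Step 1** We show that $W$ is strictly increasing. If $W$ were constant, (2) would make $V$ constant. So if the claim fails, there is a least $y_1>0$ such that $W$ is constant on $[y_1,\infty)$, and $D>0$ on $[0,y_1)$.

Suppose $\pi[0,y_1)=0$. Then no seller produces, so $V=W=\beta V\circ\tau_g$. The oscillation of $V$ is then at most $\beta$ times itself, and $V$ is constant. Hence $\pi[0,y_1)>0$.

If $\tau_g(y_1)\le y_1$, then (6) at $x=y_1$ has a positive left side and a zero right side, a contradiction.

Otherwise $g>0$ and $y_1<1$. Let $f(x)=(y_1-x)^+$. No optimal payment $p$ increases the sum of the two parties' values of $f$:

- if $m+p\le y_1$, the seller's value falls by $p$ and the buyer's rises by at most $p$;
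- if $m+p>y_1$ and $p>0$, then $x-p\ge y_1$, since otherwise the buyer would gain by paying slightly less for the same output.

Thus $Ef(Y)\le Ef(X)$. Because $y_1<1$, we also have $f(\tau_g(y))\le f(y)/(1+g)$. By (3), $Ef(X)\le Ef(X)/(1+g)$. So $Ef(X)=0$, contradicting $\pi[0,y_1)>0$.

**Step 2** We show that $W$ is strictly concave. Suppose $W$ is affine on a compact interval $I$, over which it increases by $w>0$. Then $V$ is affine on $J=\tau_g(I)$, with increase $w/\beta$. All terms in (2) are concave, so $W$ and almost every $F(\cdot,m)$ are affine on $J$.

Fix such an $m$. The average of the optimal payments at the endpoints of $J$ is feasible at its midpoint. Since $F(\cdot,m)$ is affine on $J$, and $u(Q(m,\cdot))$ is strictly concave, the two payments must have a common value $p$, and $W$ must be affine on $J-p$. The increase of $F(\cdot,m)$ over $J$ equals that of $W$ over $J-p$.

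By (2), $w/\beta$ is therefore an average of increases of $W$ over intervals on which $W$ is affine. One of these increases is at least $w/\beta$. Repeating the argument contradicts the boundedness of $W$.

It follows from (2) that $V$ is also strictly increasing and strictly concave. Uniqueness of payments follows from Step 1.

**Step 3** Suppose $q=0$ almost surely. Then $P=0$ and $S(X,M)=0$ almost surely.

If $g=0$, (2) gives $V(X)=\beta V(X)$, so $V(X)=0$ almost surely. This is impossible, because $V$ is strictly increasing and $EX=1$.

If $g>0$, then $X$ and $\tau_g(X)$ have the same law, so $X=1$ almost surely. By concavity $S(x,1)$ is nondecreasing in $x$, so it vanishes on $[0,1]$, and $V=W$ there. Then
$$V(1)-V(0)=\beta\,[V(1)-V(\tau_g(0))]\le\beta\,[V(1)-V(0)],$$
which is again impossible. ∎

The next two lemmas turn (7) into a bound on holdings. Call an integrable function $k:[0,\infty)\to[0,\infty)$ a *kernel* if $k(s+t)\le k(s)k(t)$ for all $s,t$. Write
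$$B_k(y,z)=\int_0^y\!\!\int_0^z k(s+t)\,dt\,ds.$$

**Lemma 2** *In a steady state or an $\varepsilon$-steady state, every kernel satisfies*
$$E\,B_k(X-P,M+P)\le\Big(E\int_0^X k\Big)^2.\tag{8}$$

**Proof** Let $\Phi(x)=\int_0^x\int_0^s k(t)\,dt\,ds$. This function is convex and Lipschitz, and $B_k(y,z)=\Phi(y+z)-\Phi(y)-\Phi(z)$.

The law of $X$ is that of a fixed convex combination of $Y$ and $1=EY$. By Jensen's inequality, $E\Phi(X)\le E\Phi(Y)$. That is,
$$E[\Phi(X)+\Phi(M)]\le E[\Phi(X-P)+\Phi(M+P)].$$
Subtracting both sides from $E\Phi(X+M)$ gives $EB_k(X-P,M+P)\le EB_k(X,M)$. Finally, $B_k(x,m)\le\int_0^xk\cdot\int_0^mk$, and $X,M$ are independent with the same law. ∎

The validity of (8) for all kernels is unaffected if $X,M,P$ are multiplied by a common positive constant.

**Lemma 3** *Suppose $(X,M,P)$ satisfies (8) for all kernels. Let $0<2\ell\le L$ and $a=E\min\{X,L\}$. Assume that $0<a<\ell/32$ and that $\Pr(Z\ge\ell\mid X)\ge1/2$ on the event $\{X\ge L\}$. Then, for $\theta=(\log 2)/L$,*
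$$EX\le E\,\frac{e^{\theta X}-1}{\theta}\le4a.$$

**Proof** For $T\ge0$, use the kernel $k(w)=e^{\theta w}\mathbf 1\{w\le T\}$. Put $K(x)=\int_0^xk$ and $a_T=EK(X)$. Then $a_T$ is continuous in $T$ and $a_0=0$.

Changing variables gives
$$B_k(y,z)=\int_0^{y+z}k(w)\min\{w,y,z,y+z-w\}\,dw.$$
If $X\ge L$ and $Z\ge\ell$, both post-trade holdings are at least $\ell$ and their sum is at least $X$. Since $k(w+\ell)\le e^{\theta\ell}k(w)\le2k(w)$, we obtain
$$B_k(X-P,M+P)\ge\ell\int_\ell^{X-\ell}k\ \ge\ \frac\ell2\int_{2\ell}^Xk\ \ge\ \frac\ell2\,[K(X)-K(L)].$$
So (8) gives $E[K(X)-K(L)]^+\le4a_T^2/\ell$. Also $K(x)\le2x$ for $x\le L$. Therefore
$$a_T\le2a+4a_T^2/\ell.$$
Because $32a<\ell$, this excludes $a_T=4a$. By continuity, $a_T<4a$ for all $T$. Now let $T\to\infty$. ∎

**Proof of Theorem 2** A monetary steady state has nonconstant $V$, so $D>0$ by Theorem 1. Take $\ell=40$. Since $D(x)\le b/x$, we can choose $L\ge80$ with $2CD(L)\le D(\ell)$. By (7), $\Pr(Z<\ell\mid X)\le1/2$ on $\{X\ge L\}$. As $0<a\le EX=1$, Lemma 3 gives the first assertion.

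Now let $g=0$ and $A=\infty$, so that $W(0)=0$ by (2). We claim that $0<p(x,m)<x$ whenever $x>0$.

If $p(x,m)=0$, Lemma 1(i) with $c\to0$ gives $F_x(x,m)=\infty$. This is impossible for a concave function at $x>0$. Next, Lemma 1(i) and (5) give
$$(1+i)D(x)\ge\alpha\,u'(W(x))\int D(x+m)\,\pi(dm).$$
Letting $x\to0$ shows that $D(0)=\infty$. The marginal cost of withholding a little money from a positive payment is finite, so paying everything is never optimal. This proves the claim.

Let $\Sigma$ be the support of $\pi$. By (3) and the continuity of $p$, if $x,m\in\Sigma$ then $x-p(x,m)$ and $m+p(x,m)$ belong to $\Sigma$. If the positive elements of $\Sigma$ had infimum $z>0$, then $z-p(z,z)$ would be a smaller one. So $\Sigma$ contains 0 and arbitrarily small positive numbers.

If $\Sigma\ne[0,\infty)$, there is a gap $(y,y')$ with $y\in\Sigma$ and $y<y'\le\infty$. Choose $x\in\Sigma$ with $0<x<y'-y$. Then $y+p(x,y)$ lies both in $\Sigma$ and in the gap, a contradiction. ∎

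For the next three lemmas, fix $b$ with $(1-\beta)b\ge1+\alpha u(b)$. This is possible because $u'(\infty)=0$. We consider only $\varepsilon$-steady states with $V\le b$, so the constant $C$ does not depend on $\varepsilon$.

**Lemma 4** *For every $\varepsilon\in(0,1]$ there is an $\varepsilon$-steady state with $V\le b$. It can be chosen so that $\operatorname{Var}X\le1/\gamma$ and $V(x)-V(0)\le\omega(x)$, where*
$$\omega(x)=\frac{x+\alpha u(bx/x_0)}{1-\beta},\qquad x_0=\frac{\gamma}{1+\gamma}.$$

**Proof** Let $\mathcal V$ be the set of concave $V:[0,\infty)\to[0,b]$ such that $V-\varepsilon h$ is nondecreasing and $V(x)-V(0)\le\omega(x)$ for all $x$. It is convex and contains $\varepsilon h$. By concavity, $\omega$ is a common modulus of continuity, so $\mathcal V$ is compact under locally uniform convergence.

Let $\mathcal P$ be the set of distributions on $[x_0,\infty)$ with mean 1 and variance at most $1/\gamma$. It is nonempty, convex and weakly compact.

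Given $(V,\pi)\in\mathcal V\times\mathcal P$, the function $W$ is strictly increasing, so payments are unique. Define
$$\tilde V=\varepsilon h+W+\alpha\int S(\cdot,m)\,\pi(dm),$$
and let $\tilde\pi$ be the law of $\tau_\gamma(Y)$.

The function $\tilde V-\varepsilon h=(1-\alpha)W+\alpha\int F(\cdot,m)\,\pi(dm)$ is concave and nondecreasing, and $0\le\tilde V\le1+\beta b+\alpha u(b)\le b$. Concavity gives $W(x)-W(0)\le\beta\omega(x)$. Moreover $S(0,m)=0$, and $S(x,m)\le u(bx/x_0)$ for $m\ge x_0$. Hence
$$\tilde V(x)-\tilde V(0)\le x+\beta\omega(x)+\alpha u(bx/x_0)=\omega(x),$$
so $\tilde V\in\mathcal V$.

Next, $EY=1$. Since $(X-P)^2+(M+P)^2\le(X+M)^2$, we have $EY^2\le EX^2+2\alpha$. So $\tilde\pi$ has variance at most $(1/\gamma+1)/(1+\gamma)^2\le1/\gamma$, and $\tilde\pi\in\mathcal P$.

By the maximum theorem, $F$ and $p$ vary continuously with $V$, locally uniformly in $(x,m)$. The map $(V,\pi)\mapsto(\tilde V,\tilde\pi)$ is therefore continuous. The Schauder–Tychonoff theorem gives a fixed point. ∎

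**Lemma 5** *If (4) holds, there are $c>0$ and $\bar x<\infty$ such that $W(\bar x)-W(0)>c$ in every $\varepsilon$-steady state, for every $\varepsilon$.*

**Proof** By (4), we can choose $c>0$ and $\mu\ge2$ so that
$$r=\frac{1-\alpha+\alpha(1-1/\mu)\,u'(c)}{1+i}>1.$$
Markov's inequality gives $\pi[0,\mu]\ge1-1/\mu\ge1/2$. Suppose $W(n\mu)-W(0)\le c$ for some integer $n>2$.

A buyer who holds $x\le n\mu$ obtains output at most $c$. So Lemma 1(i) and (5) give $D(x)\ge rD(x+\mu)$ for $1\le x\le n\mu$. Hence
$$D(n\mu)\le r^{2-n}D(2\mu).$$
On the other hand, (6) gives $D(x)\ge D(3x/4)/(2C)$ for $x\ge2\mu$. Hence
$$D(n\mu)\ge(2C)^{-j}D(2\mu),\qquad j=\lceil\log_{4/3}(n/2)\rceil.$$
Since $0<D(2\mu)<\infty$, we conclude that $r^{n-2}\le(2C)^j$. This fails for some $n$ that does not depend on $\varepsilon$. Take $\bar x=n\mu$. ∎

**Lemma 6** *Let $g=0$ and $\eta\in(0,1)$. There is a constant $H_\eta$, independent of $\varepsilon$, with the following property. In every $\varepsilon$-steady state, if $\mu$ is the least number with $\pi[0,\mu]\ge\eta$, then*
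$$D(x)\le H_\eta\,x^{-1/2}\qquad\text{for all }x\ge(1+\eta)\mu.$$

**Proof** We have $\mu\ge x_0>0$. The supremum $H$ of $\sqrt x\,D(x)$ over $x\ge(1+\eta)\mu$ is therefore positive and finite. Choose $s\ge(1+\eta)\mu$ with $\sqrt s\,D(s)\ge H/2$. Then $H\le2b/\sqrt s$, so it suffices to bound $s$ away from zero.

Suppose instead that $s_n\to0$ along some sequence of $\varepsilon_n$-steady states. Measure money in units of $s_n$, and write $X_n,M_n,P_n,Z_n$ for the rescaled variables. Write $d_n(x)=D_n(s_nx)/D_n(s_n)$. Then (6), (7) and (8) hold for the rescaled objects, and
$$EX_n\to\infty,\qquad\Pr\Big(X_n\le\frac1{1+\eta}\Big)\ge\eta,\qquad d_n(1)=1,\qquad d_n(x)\le\frac2{\sqrt x}\ \text{ for }x\ge1.$$

**Step 1** Let $\zeta=(2+\eta)/(2+2\eta)<1$. For $x\ge1$, (6) gives $d_n(x)\ge(\eta/C)\,d_n(\zeta x)$. Iterate until the argument falls below 1, where $d_n\ge1$. This bounds $d_n(x)$ below by a positive number independent of $n$.

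By Helly's theorem, we may pass to a subsequence along which $d_n\to d$ pointwise on $[1,\infty)$, with
$$0<d(x)\le2/\sqrt x.$$
We may also assume that the law of $X_n$ converges weakly to a law $\nu$ on $[0,\infty]$. Put $\xi=\nu\{\infty\}$, and note that $\xi\le1-\eta$.

**Step 2** We show that $\xi=0$. For $\ell,L\ge1$, (7) gives
$$\Pr(X_n\ge L,\ Z_n<\ell)\le C\,d_n(L)/d_n(\ell).$$
Also $\liminf_n\Pr(X_n\ge L)\ge\xi$. Letting $n\to\infty$ and then $L\to\infty$, we find that $\liminf_n\Pr(Z_n\ge\ell)\ge\xi$ for every $\ell\ge1$.

Let $\varphi(x)=1-e^{-\theta x}$ with $\theta>0$, and set $\varphi(\infty)=1$. For the kernel $e^{-\theta w}$, inequality (8) reads
$$E[\varphi(X_n-P_n)\,\varphi(M_n+P_n)]\le(E\varphi(X_n))^2.$$
The left side is at least $\varphi(\ell)^2\Pr(Z_n\ge\ell)$. Hence $\xi\,\varphi(\ell)^2\le(\int\varphi\,d\nu)^2$. Letting $\ell\to\infty$ and then $\theta\to0$ gives $\xi\le\xi^2$. Since $\xi<1$, we have $\xi=0$.

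**Step 3** Let $\delta=(4C)^{-2}$. We claim that
$$d(\delta L)>2C\,d(L)\tag{9}$$
for arbitrarily large $L$. Otherwise there is an $L_0\ge1$ with $d(\delta^{-j}L_0)\ge(2C)^{-j}d(L_0)$ for all $j$. But $d(\delta^{-j}L_0)\le2(4C)^{-j}$, and these bounds conflict for large $j$.

By Step 2, $L^{-1}\int\min\{x,L\}\,d\nu\to0$ as $L\to\infty$. So we can fix $L\ge1/\delta$ that satisfies both (9) and $\int\min\{x,L\}\,d\nu<\delta L/32$. Put $\ell=\delta L$.

For all large $n$ we have $0<E\min\{X_n,L\}<\ell/32$. Moreover, by (7) and (9),
$$\Pr(Z_n<\ell\mid X_n)\le C\,d_n(L)/d_n(\ell)<1/2\qquad\text{on }\{X_n\ge L\}.$$
Lemma 3 now gives $EX_n\le\ell/8$. This contradicts $EX_n\to\infty$. ∎

**Proof of Theorem 3** Assume (4). Take $\varepsilon_n\to0$ and the $\varepsilon_n$-steady states supplied by Lemma 4.

**Step 1** We show that a subsequence of $V_n$ converges locally uniformly to a continuous concave function $V$. If $g>0$ this is immediate, because $\omega$ does not depend on $n$.

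Let $g=0$. Then $W_n=\beta V_n$, $W_n(0)=0$, and
$$iW_n(x)=\varepsilon_nh(x)+\alpha\int S_n(x,m)\,\pi_n(dm).\tag{10}$$
Fix $\eta\in(0,1)$, and let $\mu$ be the quantile of $\pi_n$ defined in Lemma 6. For $m\ge\mu$, concavity and that lemma give
$$Q_n(m,x)\le W_n((1+\eta)\mu+x)-W_n(\mu)\le\eta\mu D_n(\mu)+2H_\eta\sqrt x\le\eta b+2H_\eta\sqrt x.$$
Sellers with $m<\mu$ have mass at most $\eta$, and $S_n(x,m)\le u(Q_n(m,x))$. So (10) yields
$$iW_n(x)\le\varepsilon_n+\alpha\eta\,u(b)+\alpha\,u\big(\eta b+2H_\eta\sqrt x\big).$$
Letting $n\to\infty$, then $x\to0$, and then $\eta\to0$, we obtain $\lim_{x\to0}\limsup_nW_n(x)=0$.

By Helly's theorem, a subsequence of $V_n$ converges pointwise to a concave nondecreasing $V$. We have just shown that $V$ is continuous at 0, so it is continuous everywhere. Monotone functions that converge pointwise to a continuous limit converge locally uniformly.

**Step 2** The triples $(X_n,M_n,P_n)$ are tight, because $EX_n=EM_n=1$ and $P_n\le X_n$. Along a further subsequence they converge in law to some $(X,M,P)$, where $X$ and $M$ are independent with a common law $\pi$, and $EX\le1$.

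The functions $F_n$ and the objectives in (1) are uniformly bounded, and they converge locally uniformly to continuous limits. Hence (2) holds in the limit. The expected gap between $F_n$ and the objective at $P_n$ is zero, so the same is true in the limit, and $P$ is optimal almost surely. Since $\gamma_n\to g$, the law of $\tau_g(Y)$ is $\pi$. By Lemma 5, $V$ is not constant.

**Step 3** It remains to arrange that $EX=1$. If $g>0$, this follows from the uniform bound on variances.

Let $g=0$ and suppose $EX=0$, so that all sellers hold nothing. A buyer can pay all he has, so (2) gives
$$iW(x)\ge\alpha\,[u(W(x))-W(x)]\qquad\text{for all }x.$$
As $W$ is continuous and nonconstant with $W(0)=0$, it takes arbitrarily small positive values. Thus $i\ge\alpha(A-1)$, contrary to (4).

So $\bar m=EX$ is positive. Replace $(X,M,P)$ by $(X,M,P)/\bar m$ and $V(x)$ by $V(\bar mx)$. Because $g=0$, this change of units preserves (2) and invariance, and it makes the mean equal to 1.

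We now have a regular steady state with nonconstant $V$. By Theorem 1 it is monetary.

**Step 4** We prove necessity. If $A=\infty$ then (4) holds, so assume $A<\infty$.

Let $g=0$ and take any monetary steady state. Write $\Gamma=W(X)-W(X-P)$ for the value the buyer gives up. Invariance, applied to the bounded function $W$, gives
$$Eq=E\Gamma.\tag{11}$$
Also $\Gamma\le W(X)$, and (2) gives $iEW(X)=\alpha E[u(q)-\Gamma]$. Since $u(q)<Aq$ for $q>0$,
$$iEq\le iEW(X)=\alpha E[u(q)-q]<\alpha(A-1)Eq.$$
As $Eq>0$, this is (4).

Let $g>0$ and take a regular monetary steady state. Then $D(0)=V'(\tau_g(0))/(1+i)$ is finite and positive. The two terms of the objective in (1) are Lipschitz in the money spent and the money kept, with constants $AD(0)$ and $D(0)$ respectively. So $F_x\le\max\{1,A\}D(0)$. By Theorem 1, $D(\tau_g(0))<D(0)$. Differentiating (2) at $\tau_g(0)$ therefore gives
$$(1+i)D(0)<\big[1-\alpha+\alpha\max\{1,A\}\big]D(0).$$
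Since $i>0$, this is (4). ∎

**Proof of Theorem 4** Let $\hat q(r)$ maximize $u(q)-rq$, with $\hat q(0)=\infty$ and $\hat q(\infty)=0$. This is a continuous nonincreasing map of $[0,\infty]$ into itself. Put $\sigma^*=u(q^*)-q^*$, and let $\bar q$ be the positive solution of $u(\bar q)=\bar q$.

**Step 1** Fix a regular monetary steady state and put $\lambda=\alpha/(\alpha+i)$. Then (2) reads $W=\lambda\int F(\cdot,m)\,\pi(dm)$.

The marginal values of both parties are almost surely finite, before and after trade. This is clear if $D(0)<\infty$. If $D(0)=\infty$, then (7) shows that $Z>0$ almost surely on $\{X>0\}$. Counting agents without money in (3) gives $2\pi\{0\}=\pi\{0\}+\pi\{0\}^2$, so $\pi\{0\}=0$.

Define
$$R=\frac{D(X)}{D(M)},\qquad\rho_1=\frac{F_x(X,M)}{D(X)},\qquad\rho_2=\frac{D(M)}{D(M+P)},\qquad\rho=\rho_1\rho_2.$$
Then $E\rho_1=1/\lambda$ and $\rho_2\ge1$. By Lemma 1(i), $\rho_1\ge D(X-P)/D(X)\ge1$.

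By invariance, for every $t>0$,
$$\Pr\big(D(M+P)\le t<D(M)\big)=\Pr\big(D(X)\le t<D(X-P)\big).$$
Integrating against $dt/t$ gives $E\log\rho_2\le E\log\rho_1$. By Jensen's inequality,
$$0\le E\log\rho\le2\log(1/\lambda).\tag{12}$$

**Step 2** Lemma 1(i) gives $u'(q)\le\rho R$, where $u'(0)$ means $A$. If $P>0$, paying slightly less is not profitable, which gives $D(X)\le u'(q)D(M)$. In all cases, therefore,
$$\hat q(\rho R)\le q\le\hat q(R).\tag{13}$$

By concavity,
$$\Gamma\le P\,D(X-P)\le\rho R\,P\,D(M+P)\le\rho Rq.$$
Also $\Gamma\le u(q)$, since the buyer could decline to trade. Put $\Delta=q-\Gamma$. By (11),
$$E\Delta=0,\qquad\Delta\ge q(1-\rho R),\qquad\Delta\ge q-u(q)\ge-\sigma^*.\tag{14}$$
In particular $Eq\le Eu(q)\le u(Eq)$, so $Eq\le\bar q$.

**Step 3** Now take a sequence of steady states with $\beta_n\to1$. Then $\lambda_n\to1$, and by (12), $\rho_n\to1$ in probability.

Consider any subsequence along which $R_n$ converges in law on $[0,\infty]$, say to $R$. By (13), $(R_n,q_n)$ converges in law to $(R,\hat q(R))$. Fatou's lemma gives $E\hat q(R)\le\bar q$, so $R>0$ almost surely. Because buyer and seller are drawn independently from the same distribution, $R$ and $1/R$ have the same law. So $R<\infty$ almost surely.

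Note that $-\sigma^*\le\hat q(R)(1-R)\le\hat q(R)$. Applying Fatou's lemma to $\max\{q_n(1-\rho_nR_n),-\sigma^*\}$, and using (14) and the symmetry of $R$, we get
$$0\ge E[\hat q(R)(1-R)]=E\Big[(R-1)\Big(\frac{\hat q(1/R)}{R}-\hat q(R)\Big)\mathbf 1\{R>1\}\Big].$$

The integrand is strictly positive when $R>1$. This is clear if $\hat q(R)=0$. Otherwise $0<\hat q(R)<\hat q(1/R)$, and the hypothesis on $q^2u'(q)$ gives $\hat q(R)^2R<\hat q(1/R)^2/R$.

Hence $\Pr(R>1)=0$, and by symmetry $R=1$ almost surely. This holds for every convergent subsequence, so $R_n\to1$ and $q_n\to q^*$ in probability.

**Step 4** By (14), the negative parts $\Delta_n^-$ are bounded by $\sigma^*$ and tend to zero in probability. So $E\Delta_n^+=E\Delta_n^-\to0$.

On $\{q_n>\bar q\}$ we have $0\le q_n-u(q_n)\le\Delta_n^+$. On the complement, $u(q_n)-q_n$ lies in $[0,\sigma^*]$. Therefore $E[u(q_n)-q_n]\to\sigma^*$. ∎

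## References

Berentsen, A. (2000), "Money inventories in search equilibrium," *Journal of Money, Credit and Banking* 32.

Green, E. & R. Zhou (1998), "A rudimentary random-matching model with divisible money and prices," *Journal of Economic Theory* 81.

Green, E. & R. Zhou (2002), "Dynamic monetary equilibrium in a random matching economy," *Econometrica* 70.

Green, E. & R. Zhou (2005), "Money as a mechanism in a Bewley economy," *International Economic Review* 46.

Kamiya, K. & S. Kubota (2024), "An analytical model of search and bargaining with divisible money," Tohoku University discussion paper TUPD-2024-008.

Lagos, R. & R. Wright (2005), "A unified framework for monetary theory and policy analysis," *Journal of Political Economy* 113.

Matthes, D. & G. Toscani (2008), "On steady distributions of kinetic models of conservative economies," *Journal of Statistical Physics* 130.

Molico, M. (2006), "The distribution of money and prices in search equilibrium," *International Economic Review* 47.

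Shi, S. (1995), "Money and prices: a model of search and bargaining," *Journal of Economic Theory* 67.

Trejos, A. & R. Wright (1995), "Search, bargaining, money, and prices," *Journal of Political Economy* 103.

Wallace, N. & T. Zhu (2004), "A commodity-money refinement in matching models," *Journal of Economic Theory* 117.

Xu, J., M. van der Schaar & W. Zame (2011), "Designing practicable distributed exchange for online communities," arXiv preprint.

Zhou, R. (1999), "Individual and aggregate real balances in a random-matching model," *International Economic Review* 40.

Zhu, T. (2003), "Existence of a monetary steady state in a matching model: indivisible money," *Journal of Economic Theory* 112.

Zhu, T. (2005), "Existence of a monetary steady state in a matching model: divisible money," *Journal of Economic Theory* 123.
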